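\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gon}{gon}

\begin{document}
\title{Models of small height for quotients of modular curves}
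\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm, polynomial in the level $N$, for computing the quotient of any modular curve by a finite Galois-stable group of automorphisms, provided that the automorphisms are modular or the quotient has genus at least $2$. The coefficients of the model are at most $N^C$ for an absolute constant $C$. We also prove that every non-hyperelliptic curve over $\Q$ of genus at least $3$ covered by a modular curve of level $N$ has a canonical model with coefficients at most $N^C$. Both bounds are optimal up to the value of $C$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a subgroup of $\GL_2(\Z/N\Z)$, let $X_G$ be its modular curve, and let $\A$ be a finite Galois-stable group of automorphisms of $X_G$. Box \cite{box} gave a terminating algorithm for finding equations for $X_G/\A$ when this quotient has genus $g\geq2$. His theorem requires $G$ to contain $-I$ and have surjective determinant, and both $G$ and $\A$ to be normalised by $\mathrm{diag}(1,-1)$. It also requires $\A$ to come from matrices normalising $\Gamma_0(M)$, where $M$ is a part of the level at which $G$ is Borel.

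Algorithm \ref{alg} below needs none of these conditions on $G$ and $\A$. In particular it allows automorphisms that do not come from matrices at all, and for those that do, it allows every genus. It runs in polynomial time, and its output has coefficients of size $N^{O(1)}$. Over $\Q$, and for $g\geq 2$, the output is smooth over $\Z[1/N]$ (Theorem \ref{thmA}).

That algorithm uses a larger embedding than the canonical one, which is the embedding computed in \cite{box} and the one most used in practice. Our second and harder result (Theorem \ref{thmB}) is that, over $\Q$, the canonical model itself can be written with coefficients of size $N^{O(1)}$. The exponent is independent of the genus, and the result holds for every curve covered by $X_G$.

We state both theorems in Section \ref{sec2}, and construct cusp forms with small Fourier coefficients on the quotient in Section \ref{sec3}. For the relations among such forms, Cramer's rule only gives the bound $N^{O(g)}$. Siegel's lemma makes most relations small, but does not do so for the last few. Section \ref{sec4} solves this problem by a sequence of coordinate changes, each close to the identity over $\R$ and far from it at one auxiliary prime. Section \ref{sec5} contains the algorithm, and Section \ref{sec6} shows that a power of $N$ cannot be avoided.

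Galbraith \cite{galbraith} derived canonical models from $q$-expansions and discussed the size of their coefficients, which are very small in examples; see also Mercuri \cite{mercuri}. Several general methods are now available for $X_G$ itself. Assaf \cite{assaf} uses modular symbols. Zywina \cite{zywina1} uses Eisenstein series of weight one, building on Khuri-Makdisi \cite{km2} and Brunault and Neururer \cite{bn}. Karabiyik \cite{karabiyik} obtains all $X_G$ over $\Q$ of a given genus by twisting finitely many of them. Dose, Lido and Mercuri \cite{dlm} compute the modular automorphisms of $X_G$ and find many curves that have others.

The closest earlier result on heights that we know is also due to Zywina \cite{zywina2}, who gives a basis of modular forms on $X_G$ with small integral coefficients at all cusps. Lemma \ref{eis} is his construction followed by a Hecke operator, used as in the Manin--Drinfeld theorem. Describing a curve by a multiplication table, as in Section \ref{sec5}, goes back to Mumford \cite{mumford} and Khuri-Makdisi \cite{km1}. We know of no earlier proof that the canonical model has logarithmic height $O(\log N)$, even for $X_0(N)$. For comparison, the modular polynomial of prime level $N$ has logarithmic height asymptotic to $6N\log N$ \cite{cohen}.

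Our exponents are large, and the algorithm has not been implemented. The small canonical equations can be found by a finite search, but we do not find them in polynomial time, and they may have bad reduction at the auxiliary primes.

\section{Modular curves and their quotients}\label{sec2}
\subsection{Notation for modular curves}
We assume $N\geq3$, as we may after raising the level. Put $\zeta=e^{2\pi i/N}$, $q=e^{2\pi i\tau/N}$ and $\theta=q\,d/dq$. In weight $k$ we write $(f|\gamma)(\tau)=\det(\gamma)^{k/2}(c\tau+d)^{-k}f(\gamma\tau)$.

The group $\GL_2(\Z/N\Z)$ acts on the right on modular functions and forms for $\Gamma(N)$ with coefficients in $\Q(\zeta)$. Here $\SL_2$ acts by $f\mapsto f|\gamma$, and $\mathrm{diag}(1,d)$ acts on coefficients by $\zeta\mapsto\zeta^d$. The functions fixed by $G$ form the function field of $X_G$, a curve over
\[
K:=\Q(\zeta)^{\det G}.
\]
Curves over fields are smooth, projective and geometrically connected. Let $\Gamma_G\subset \SL_2(\Z)$ be the inverse image of $\pm G$, and $d_G<N^3$ its index. For even $k$, the space $S_k^G$ of $G$-invariant cusp forms is a $K$-structure on $S_k(\Gamma_G)$. We identify a form $f$ of weight $2m$ with $f\,(dq/q)^m$, so that $H^0(X_G,\Omega)=S_2^G$ and $H^0(X_G,\Omega^m)\subset S_{2m}^G$. See \cite{shimura,zywina1} for these facts. Differentials on a curve covered by $X_G$ are identified with their pullbacks.

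We shall use Abramovich's bounds \cite{abramovich} for the gonality over $\CC$:
\begin{equation}\label{gon}
\gon(X_G)\geq \tfrac{7}{800}\,d_G\geq\tfrac{21}{200}\,(g(X_G)-1).
\end{equation}
Unless stated otherwise, implied constants are absolute and effective.

\subsection{Automorphisms and statement of the main theorems}
An automorphism of $(X_G)_{\Qb}$ is \emph{modular} if it is induced by a matrix in $\GL_2^+(\Q)$ normalising $\Gamma_G$. A group $\A$ of modular automorphisms is given to the algorithm by such matrices for a set of generators. When $g(X_G)\geq2$, an arbitrary $\A$ is given by the matrices of its generators on $H^0(X_G,\Omega)$. These are taken over an explicit finite extension of $K$, in a basis selected from the forms of Lemma \ref{eis}.

\begin{theorem}\label{thmA}
Let $G\subset\GL_2(\Z/N\Z)$ be any subgroup, and let $\A\subset\mathrm{Aut}_{\Qb}(X_G)$ be a finite subgroup stable under $\mathrm{Gal}(\Qb/K)$. Let $g$ be the genus of $X=X_G/\A$, and suppose that $g\geq2$ or that $\A$ is modular. Then Algorithm \ref{alg} computes, in deterministic time polynomial in $N$ and the length of the input, a symmetric matrix of size $O(g+1)$ whose entries are linear forms over $\OO_K$ in $O(g+1)$ variables, such that:
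\begin{itemize}
\item[(a)] its $2\times2$ minors generate the ideal of a projective embedding of $X$ over $K$;
\item[(b)] all conjugates of all its coefficients have absolute value at most $N^{O(1)}$;
\item[(c)] if $K=\Q$ and $g\geq2$, the minors define a smooth curve over $\Z[1/N]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmB}
Suppose that $K=\Q$, and let $X/\Q$ be any curve of genus $g\geq2$ with a non-constant morphism $X_G\to X$ over $\Q$. Embed $X$ canonically, or tricanonically if it is geometrically hyperelliptic. In suitable coordinates over $\Q$, the ideal of $X$ is generated by forms of degree at most $4$ with integer coefficients of absolute value at most $N^{O(1)}$. For $g\geq300$ these forms can be taken to be quadrics.
\end{theorem}

\section{Small bases for spaces of cusp forms}\label{sec3}
\subsection{Small forms}
All weights below are at most $72$.

\begin{definition}
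A form $f=\sum a_n(f)q^n$ is \emph{small} if every $a_n(f)$ is an algebraic integer whose conjugates have absolute value at most $(N(n+1))^{O(1)}$.
\end{definition}

This condition on $q$-series is preserved by $\theta$, by products with $O(1)$ factors, and by sums with $N^{O(1)}$ terms. By Sturm's theorem \cite{sturm} and the boundedness of denominators, a form for $\Gamma(N)$ with coefficients in $\Q(\zeta)$ is zero, or integral, as soon as its coefficients of index at most $6N^4$ are. Hence the functionals
\begin{equation}\label{functionals}
f\longmapsto \mathrm{Tr}_{\Q(\zeta)/K}\bigl(\zeta^ia_n(f)\bigr),\qquad 0\leq i<N,\quad 1\leq n\leq 6N^4,
\end{equation}
span the $K$-dual of $S_k^G$. Their values on small forms lie in $\OO_K$ and have conjugates of size $N^{O(1)}$.

\begin{lemma}\label{eis}
For even $k\geq2$, the space $S_k^G$ is spanned over $\Q$ by an explicit list of $N^{O(1)}$ forms $f$ such that $f|\gamma$ is small for all $\gamma\in\SL_2(\Z/N\Z)$. The first $P$ coefficients of each $f|\gamma$ can be computed in time $(NP)^{O(1)}$.
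\end{lemma}
\begin{proof}
For $v=(a,b)$ with $0\leq a,b<N$, consider the Eisenstein series of weight one
\[
E_v=c_v+\sum_{\substack{m,n\geq1\\ m\equiv a\ (N)}}\zeta^{bn}q^{mn}-\sum_{\substack{m,n\geq1\\ m\equiv -a\ (N)}}\zeta^{-bn}q^{mn}.
\]
Here $c_v=\frac12-\frac aN$ if $a\neq0$, $c_v=\frac{1+\zeta^b}{2(1-\zeta^b)}$ if $a=0\neq b$, and $c_0=0$. An element $\gamma\in\GL_2(\Z/N\Z)$ sends $E_v$ to $E_{v\gamma}$, and Khuri-Makdisi proved that the products of $k\geq 2$ of these series span $M_k(\Gamma(N))$; see \cite{km2,bn}. Each $2NE_v$ is small.

By Linnik's theorem there is a prime $\ell\equiv1\pmod N$ of size $N^{O(1)}$. Let $T$ be the Hecke operator attached to the set of integer matrices of determinant $\ell$ that are congruent to $I$ modulo $N$. This set is stable under conjugation by $\SL_2(\Z)$, and
\[
a_n(Tf)=a_{\ell n}(f)+\ell^{k-1}a_{n/\ell}(f).
\]
So $T$ commutes with $\GL_2(\Z/N\Z)$, and $T'=1+\ell^{k-1}-T$ kills the constant terms at all cusps. Moreover $T'$ is invertible on cusp forms, where the eigenvalues of $T$ have absolute value at most $2\ell^{(k-1)/2}$. We may therefore take the sums over $G$ of the translates of the forms $\zeta^i(2N)^k\,T'(E_{v_1}\cdots E_{v_k})$.
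\end{proof}

\subsection{The trace map}
Non-modular automorphisms need not preserve the cusps, so no formula gives their effect on $q$-expansions. We control denominators by comparison with an intrinsic lattice.

\begin{lemma}\label{integral}
Suppose that $g(X_G)\geq 2$, and let $e$ be an endomorphism of the Jacobian of $X_G$ over $\Qb$. Let $f\in S_2^G$ be such that $f|\gamma$ has integral coefficients for all $\gamma\in\SL_2(\Z)$. Then $6N\,e^*f$ has integral coefficients.
\end{lemma}
\begin{proof}
Choose a number field $F\ni\zeta$ over which $e$ is defined and $X_G$ has a regular semistable model $\mathcal C/\OO_F$ whose fibres have smooth components. The lattice $H^0(\mathcal C,\omega_{\mathcal C})$ is dual to $H^1(\mathcal C,\OO)$, which is the Lie algebra of the N\'eron model of the Jacobian \cite[8.4, 9.5]{blr}. It is therefore stable under $e^*$. We show that it contains $6\eta$, where $\eta=Nf\,dq/q=2\pi if\,d\tau$, and that its elements have integral expansions.

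Let $E_4,E_6,\Delta$ be the usual forms of level one. From $dj=-(E_4^2E_6/\Delta)\,2\pi i\,d\tau$ we get $\eta=u\,dj$, where
\[
u^6=\frac{\varphi}{j^4(j-1728)^3},\qquad \varphi=\frac{f^6}{\Delta}.
\]
The $i$th elementary symmetric function of the $\SL_2(\Z)$-conjugates of $\varphi$ is a polynomial in $j$ of degree at most $i$. Its coefficients are integral, because its $q$-expansion is. Hence $|\varphi|\leq\max(1,|j|)$ for every non-archimedean absolute value on $F(X_G)$.

If $|j|>1$, it follows that $|ut|\leq1$ for $t=j$. If $|j|\leq1$, let $t$ be the one of $j$ and $j-1728$ with smaller absolute value. The other has absolute value at least $|1728|$, so $|ut|^6\leq|1728|^{-1}$. In both cases
\[
6\eta=6ut\cdot dt/t\quad\text{with}\quad|6ut|\leq1.
\]
Apply this at the generic point of a component of a fibre of $\mathcal C$. Since the fibre is reduced, $t$ is a constant times a unit there, so $6\eta$ is regular there. Thus $6\eta\in H^0(\mathcal C,\omega_{\mathcal C})$.

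Now let $v$ be a finite place of $F$. Every function in $F(X_G)$ is a quotient of two $q$-series with bounded denominators, so the Gauss norm $\sup_n|a_n|_v$ defines an absolute value on $F(X_G)$. It satisfies $|\theta z|\leq|z|$. By properness it has a centre $x\in\mathcal C$. Whether $x$ is a smooth point or a node, $\omega_{\mathcal C}$ is generated at $x$ by $dz$ or by $dz/z$ for some $z\in\OO_{\mathcal C,x}$. Any global section can thus be written as $c\,dz/z=c\,(\theta z/z)\,dq/q$ with $|c|\leq1$, and so has a $v$-integral expansion.
\end{proof}

\begin{proposition}\label{trace}
Let $\pi:X_G\to X$ be a non-constant morphism over $K$ to a curve of genus $g\geq2$, and put $\Pi=\pi^*\pi_*$.
\begin{itemize}
\item[(a)] The forms $6N\,\Pi f$, with $f$ from Lemma \ref{eis} for $k=2$, are small and span $H^0(X,\Omega)$.
\item[(b)] If $f_1,\ldots,f_g$ is a basis chosen among them, then $H^0(X,\Omega^3)$ is spanned by the small forms $f_af_bf_c$ and $f_a\,\theta f_b-f_b\,\theta f_a$.
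\end{itemize}
\end{proposition}
\begin{proof}
The operator $\Pi$ is $\deg\pi$ times the orthogonal projection onto $H^0(X,\Omega)$ for the norm $\|f\|^2=\int_{\Gamma(N)\backslash\mathcal H}|f|^2dx\,dy$, and $\deg \pi\leq N^3$ by Riemann--Hurwitz. Since all $f|\gamma$ are small, integration over translates of the standard fundamental domain gives $\|f\|\leq N^{O(1)}$. Hence $\|\Pi f\|\leq N^{O(1)}$.

The region $0\leq x<N$, $y\geq1/n$ meets each $\SL_2(\Z)$-orbit in $O(Nn^2)$ points. Parseval's identity on this region gives
\[
\frac{N^2e^{-4\pi/N}}{4\pi n}\,|a_n(\Pi f)|^2\ll Nn^2\,\|\Pi f\|^2.
\]
A Galois conjugation replaces $(G,f,\pi)$ by a triple of the same kind, with $G$ conjugated by some $\mathrm{diag}(1,d)$. So all conjugates of $a_n(\Pi f)$ are at most $(Nn)^{O(1)}$. With Lemma \ref{integral}, this proves (a).

The Wronskian in (b) is the regular cubic differential $\omega_a^2\,d(\omega_b/\omega_a)$, where $\omega_a=f_a\,dq/q$. We check spanning over $\Qb$. If $X$ is not hyperelliptic, the products span by Noether's theorem. If $X$ is $y^2=P(x)$, the products give $x^i(dx/y)^3$ for $0\leq i\leq3g-3$, and the Wronskians give $x^iy\,(dx/y)^3$ for $0\leq i\leq2g-4$. These are $5g-5$ independent sections.
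\end{proof}

\subsection{Quotients of genus at most one}
\begin{proposition}\label{lowgenus}
Suppose that $\A$ is modular and Galois-stable, and that $X=X_G/\A$ has genus $g\leq1$. The forms $N^{18}\sum_{\alpha\in\A}f|\alpha$, with $f$ from Lemma \ref{eis} for $k=36$, are small. They span $H^0(X,\LL)$ for a line bundle $\LL$ over $K$ with $2g+2\leq\deg\LL=O(1)$.
\end{proposition}
\begin{proof}
Scale $\alpha$ to be integral and primitive, with determinant $\delta$. Then $\alpha\in\SL_2(\Z)\,\mathrm{diag}(\delta,1)\,\SL_2(\Z)$, so the inclusion $\alpha\Gamma(N)\alpha^{-1}\subset\SL_2(\Z)$ forces $\delta\mid N$. Write $\alpha=\gamma\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $\gamma\in\SL_2(\Z)$, $a,d>0$ and $ad=\delta$. Smallness follows from
\begin{equation}\label{slash}
(f|\alpha)(\tau)=(a/d)^{18}\,(f|\gamma)\bigl((a\tau+b)/d\bigr).
\end{equation}

The sums are $K$-rational because $\A$ is Galois-stable. Over $\CC$ they span the cusp forms of weight $36$ for the Fuchsian group $\langle\Gamma_G,\A\rangle$. These are the sections of
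\[
\LL=\Omega^{18}\Bigl(\sum_{P\text{ cusp}}17P+\sum_{P\text{ elliptic}}\lfloor18(1-1/e_P)\rfloor P\Bigr),
\]
where $e_P$ is the order of $P$. The divisor is $K$-rational, since the maps from $X_G$ to $X$ and to the $j$-line are.

If $g=1$, then $\deg\LL\geq17$. If $g=0$, there are at least three cusps and elliptic points in total. One is a cusp, and if there are exactly three, then the other two do not both have order $2$. Hence $\deg\LL\geq-36+17+9+12=2$. Finally, comparing areas gives $\deg\LL\leq3d_G/|\A|$. This is bounded by \eqref{gon}, because $\gon(X_G)\leq2|\A|$.
\end{proof}

\section{Quadrics through the canonical curve}\label{sec4}
For subspaces or subgroups $Z,\Lambda$ of a vector space $V$, we write $Z\Lambda$ and $\Lambda^2$ for the spans of the corresponding products in $\Sym^2V$. We view linear functionals on $\Sym^2V$ as symmetric bilinear forms on $V$.

\subsection{Two lemmas on bilinear forms}
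The first lemma uses the degeneration familiar from generic initial ideals.

\begin{lemma}\label{borel}
Let $V$ be a vector space of finite dimension $g>h$ over an algebraically closed field of characteristic not $2$. Let $B\subset(\Sym^2V)^*$ be a subspace with $\dim B<(h+1)(h+2)/2$. Then there is a subspace $Z\subset V$ of dimension $h$ such that no non-zero element of $B$ vanishes on $ZV$.
\end{lemma}
\begin{proof}
The counterexamples $B$ of a given dimension form a closed $\GL(V)$-stable subset of a Grassmannian. If it is non-empty, it contains a point $B$ fixed by a Borel subgroup. In suitable coordinates $\xi_1,\ldots,\xi_g$, this $B$ is spanned by a set of monomials $\xi_a\xi_b$ that is closed under lowering either index. Taking $Z=\{\xi_{h+1}=\cdots=\xi_g=0\}$ shows that $B$ contains some $\xi_a\xi_b$ with $a,b>h$. It then contains all $(h+1)(h+2)/2$ quadratic monomials in $\xi_1,\ldots,\xi_{h+1}$, a contradiction.
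\end{proof}

The second rests on the known relation between deformations of low rank and the Clifford index (see e.g.\ \cite{cfp}). We include the argument.

\begin{lemma}\label{subspace}
Let $X/\Q$ be a curve of genus $g\geq300$ and geometric Clifford index at least $25$. Then there is a subspace $U\subset H^0(X,\Omega)$ of dimension at most $2g/5$ such that $U^2\to H^0(X,\Omega^2)$ is surjective.
\end{lemma}
\begin{proof}
Put $b=\lfloor g/5\rfloor$. It suffices to show that, over $\CC$, the products $x_iy_l$ span $H^0(\Omega^2)$ for general $x_1,\ldots,x_b,y_1,\ldots,y_b\in H^0(\Omega)$. A non-zero $\psi\in H^0(\Omega^2)^*$ defines a bilinear form on $H^0(\Omega)$, whose rank $\rho$ is positive by Noether's theorem.

We claim that for $\rho\leq24$ the set of $\psi$ of rank $\rho$ has dimension at most $2\rho$. By Serre duality, $\psi$ is the class of an extension $0\to\OO\to\mathcal E\to\Omega\to0$ with $h^0(\mathcal E)=g+1-\rho$. By Nagata's theorem \cite{nagata}, $\mathcal E$ has a line subbundle of degree at least $(\deg\mathcal E-g)/2=(g-2)/2$. This subbundle maps non-trivially to $\Omega$. So it is $\Omega(-D)$ for an effective divisor $D$, and the quotient is $\OO(D)$. From $h^0(\mathcal E)\leq h^0(\Omega(-D))+h^0(D)$ and Riemann--Roch we get
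\[
\deg D-2h^0(D)+2\leq\rho.
\]
The left side is also the Clifford index of $\Omega(-D)$. As this bundle has degree at least $149$, it has at least two sections. The hypothesis on $X$ now forces $h^0(D)=1$, so $\deg D\leq\rho$. The extension splits over $\Omega(-D)$, so $\psi$ annihilates $H^0(\Omega^2(-D))$. There are at most $\rho$ parameters for $D$, and then at most $\rho$ for $\psi$. This proves the claim.

Now fix $\psi$ of any rank $\rho\geq1$, and put $\rho'=\min(\rho,b)$. Consider the tuples $(x,y)$ for which all $\psi(x_iy_l)$ vanish and the functionals $\psi(x_i\,\cdot\,)$ span a space of dimension $r$. They have codimension
\[
(b-r)(\rho-r)+rb\geq b\rho'-r(\rho'-r)\geq\tfrac34b\rho'.
\]
This exceeds $2\rho$ when $\rho\leq24$, and exceeds $3g-3$ when $\rho\geq25$. Hence the tuples annihilated by some non-zero $\psi$ are not dense.
\end{proof}

\subsection{Changing the lattice}
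The following statement is purely about linear algebra over $\Z$. The basic step in its proof resembles Kneser's construction of neighbouring lattices.

\begin{proposition}\label{compress}
Let $g\geq300$, $1\leq n\leq3g$ and $H\geq100g^2$ be integers, and let $e_1,\ldots,e_g$ be the standard basis of $V=\Q^g$. Let $\mu:\Sym^2V\to\Q^n$ be a linear map such that each $\mu(e_ie_l)$ has integer entries of absolute value at most $H$. Suppose that $\mu(U^2)=\Q^n$ for some subspace $U$ of dimension at most $2g/5$. Then $V$ has a basis $x_1,\ldots,x_g$ such that $\ker\mu$ is spanned by elements $\sum_{i\leq l}c_{il}x_ix_l$ with integers $|c_{il}|\leq H^{4001}$.
\end{proposition}
\begin{proof}
Put $I=\ker\mu$, $m=g(g+1)/2$, $h=\lfloor g/2\rfloor$ and $\varepsilon=H^{-4000}$. Give $\Sym^2V_\R$ the Euclidean norm for which the monomials $e_ie_l$ are orthonormal, and give $I_\R^*$ the dual norm. These norms stay fixed throughout. For a lattice $\Lambda\subset V$, define
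\[
D(\Lambda)=\Hom(I\cap\Lambda^2,\Z)\subset I^*,\qquad \Sigma(\Lambda)=\{s\in D(\Lambda):0<|s|\leq\varepsilon\}.
\]
As $I\cap\Lambda^2$ is saturated in $\Lambda^2$, each $s\in D(\Lambda)$ extends to some $\tilde s\in\Hom(\Lambda^2,\Z)$.

Call a basis $x_i=\gamma e_i$ \emph{admissible} if $\|\gamma-1\|\leq1/H$ in operator norm. Then $\Sym^2\gamma$ and its inverse have norm at most $2$. It suffices to find an admissible basis whose lattice $\Lambda$ has $\Sigma(\Lambda)=\emptyset$. Indeed, Banaszczyk's transference theorem \cite{banaszczyk} says that the last minimum of a lattice times the first minimum of its dual is at most the rank. So $I$ is then spanned by vectors of $I\cap\Lambda^2$ of norm at most $m/\varepsilon$, and their coefficients are at most $2m/\varepsilon\leq H^{4001}$.

\smallskip\noindent\emph{Step 1: counting dual vectors.} Let $x_i=\gamma e_i$ be admissible, with lattice $\Lambda$, and let $R\geq1$ be an integer such that $R\gamma$ is integral. We claim that
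\begin{equation}\label{count}
\#\{s\in D(\Lambda):|s|\leq1/8\}\leq(RH)^{2n}.
\end{equation}
Such an $s$ has both an integral extension $\tilde s$ and a real extension of norm at most $1/8$. The two differ by $\langle t,R^2\mu(\cdot)\rangle$ for some $t\in\R^n$. Since $R^2\mu$ is integral on $\Lambda^2$, we may choose $\tilde s$ so that $t\in[0,1)^n$. The integer $\tilde s(x_ix_l)$ is within $1/4$ of $\langle t,R^2\mu(x_ix_l)\rangle$. As $t$ moves in a cube of side $(RH)^{-2}$, the latter number changes by at most $2n\sqrt m/H<1/2$. So each such cube accounts for at most one $s$, which proves \eqref{count}.

\smallskip\noindent\emph{Step 2: auxiliary primes.} Let $u_1,\ldots,u_{\lfloor2g/5\rfloor}$ be variable vectors in $V$. By hypothesis, some $n\times n$ minor of the matrix with columns $\mu(u_au_b)$ is a non-zero polynomial of degree $2n$. It takes a non-zero value at some integer vectors $u_a$ with coordinates in $[0,2n]$, and this value is at most $H^{4n}$ in absolute value. Fewer than $n$ primes in $[H^7,H^8]$ divide it. By Chebyshev's estimates we can choose $2n$ distinct primes in this interval that do not. For each of them, the $\mu(u_au_b)$ span $\F_p^n$.

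We start from $\Lambda=\Z^g$, for which $\#\Sigma(\Lambda)<H^{2n}$ by \eqref{count}. For each auxiliary prime $p$ in turn, we shall multiply $\gamma$ on the right by $1+\nu/p$, where $\nu$ is an integer matrix with $\nu^2=0$ and $\|\nu\|\leq H^5$. We shall do this so that the new lattice $\Lambda'$ satisfies
\begin{equation}\label{goal}
\#\Sigma(\Lambda')\leq\#\Sigma(\Lambda)/H.
\end{equation}
All the bases are admissible, because $(1+H^{-2})^{2n}-1\leq1/H$. After $2n$ steps $\Sigma$ is empty. So it remains to carry out one step. At that point we may take $R\leq H^{16n}$, and $\Lambda\otimes\Z_p=\Z_p^g$ because $p$ has not yet been used.

\smallskip\noindent\emph{Step 3: short dual vectors span a small space.} Let $r$ be the dimension of the span of all $s\in D(\Lambda)$ with $|s|\leq p^2\varepsilon$. Integer combinations of $r$ independent ones give at least $(8mp^2\varepsilon)^{-r}\geq H^{3983r}$ vectors of norm at most $1/8$. By \eqref{count},
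\[
3983r\leq2n(16n+1)\leq306g^2.
\]
Let $B\subset(\Sym^2V)^*$ be the inverse image of this span. Then
\[
\dim B=r+n<g^2/12+3g<g^2/8<(h+1)(h+2)/2.
\]
Let $\overline B$ be the reduction of $B\cap\Hom(\Lambda^2,\Z)$ modulo $p$. It has the same dimension as $B$.

\smallskip\noindent\emph{Step 4: choosing a subspace.} Let $x_1,\ldots,x_g$ be the current basis. Put
\[
z_i=x_i+\sum_{l>h}a_{il}x_l\qquad(1\leq i\leq h),
\]
with the $a_{il}$ independent and uniform in $\{0,\ldots,H^2-1\}$. Let $\overline Z$ be the span of the $z_i$ in $\overline\Lambda=\Lambda/p\Lambda$. The $a_{il}$ are coordinates on a dense chart of the Grassmannian. Recall that a non-zero polynomial of degree $d$ over $\F_p$ in these coordinates vanishes with probability at most $d/H^2$ (Schwartz--Zippel). Consider the condition
\begin{itemize}
\item[(i)] no non-zero element of $\overline B$ vanishes on $\overline Z\,\overline\Lambda$.
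\end{itemize}
By Lemma \ref{borel}, it holds outside the zero set of a non-zero minor of degree at most $g^2$. So it fails with probability at most $g^2/H^2<1/2$.

Next let $s\in\Sigma(\Lambda)$ with $s\notin pD(\Lambda)$, and fix an integral extension $\tilde s$. Then $(\mu,\tilde s):\overline\Lambda^2\to\F_p^{n+1}$ is surjective. Say that $s$ is \emph{removed} if this map is still surjective on $\overline Z^2$. The products $u_au_b$ and at most one further product already span $\F_p^{n+1}$, and $2g/5+2\leq h$. So surjectivity holds for some subspace of dimension $h$, and hence outside the zero set of a non-zero minor of degree at most $2n+2$.

On each line through the origin, at most a proportion $1/p$ of the elements of $\Sigma(\Lambda)$ lie in $pD(\Lambda)$. The expected number of elements of $\Sigma(\Lambda)$ that are not removed is therefore at most $(2n+3)H^{-2}\,\#\Sigma(\Lambda)$. Since $(2n+3)/H<1/2$, Markov's inequality allows us to fix the $a_{il}$ so that (i) holds together with
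\begin{itemize}
\item[(ii)] all but at most $\#\Sigma(\Lambda)/H$ elements of $\Sigma(\Lambda)$ are removed.
\end{itemize}

\smallskip\noindent\emph{Step 5: the new lattice.} Define an endomorphism $\nu$ of $\Lambda$ by $\nu z_i=0$ and $\nu x_{h+i}=z_i$ for $1\leq i\leq h$, and by $\nu x_g=0$ if $g$ is odd. Then $\nu^2=0$, and the matrix of $\nu$ in the basis $x$ has norm at most $(gH^2)^2\leq H^5$. Put $\Lambda'=(1+\nu/p)\Lambda$.

Let $w_i=z_i+px_{h+i}$, and let $Z=\sum_i\Z w_i$, which reduces to $\overline Z$. The vectors $w_i,x_{h+i}$ form a basis of $\Lambda$, and the vectors $w_i/p,\ px_{h+i}$ form a basis of $\Lambda'$. (If $g$ is odd, add $x_g$ to both.) Consequently
\begin{equation}\label{incl}
p^2\Lambda^2+Z\Lambda+p^{-2}Z^2\subset\Lambda'^2.
\end{equation}

Let $s\in\Sigma(\Lambda')$, and let $\psi\in\Hom(\Lambda'^2,\Z)$ extend it. By \eqref{incl}, $p^2\psi$ is integral on $\Lambda^2$. Thus $p^2s$ lies in $D(\Lambda)$ and has norm at most $p^2\varepsilon$, so $\psi\in B$. Take the least $c\geq0$ such that $p^c\psi$ is integral on $\Lambda^2$. If $c>0$, then $p^c\psi$ reduces to a non-zero element of $\overline B$. This element vanishes on $\overline Z\,\overline\Lambda$, since $\psi$ is integral on $Z\Lambda$, and this contradicts (i). So $c=0$ and $s\in\Sigma(\Lambda)$.

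Finally, suppose that $s$ was removed. By Nakayama's lemma, $(\mu,\tilde s)$ maps $Z^2\otimes\Z_p$ onto $\Z_p^{n+1}$. So $s$ takes the value $1$ on $(I\cap Z^2)\otimes\Z_p$. But by \eqref{incl} its values there are divisible by $p^2$, a contradiction. Hence $\Sigma(\Lambda')$ consists of elements of $\Sigma(\Lambda)$ that were not removed, and (ii) gives \eqref{goal}.
\end{proof}

\subsection{The canonical model}
\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{trace}, both $H^0(X,\Omega)$ and $H^0(X,\Omega^3)$ have bases of small forms. By Petri's theorem, the ideal of a canonical curve is generated in degree at most $4$, and by quadrics if the Clifford index is at least $2$. The tricanonical ideal is generated by quadrics \cite{saintdonat}.

Suppose that $g<300$. By \eqref{functionals}, the relations of each degree $d\leq4$ form the kernel of an integer matrix with $O(1)$ columns and entries of size $N^{O(1)}$. Cramer's rule gives the result.

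Suppose that $g\geq300$, and let $\pi:X_G\to X$ be the given morphism. By \eqref{gon} and Riemann--Hurwitz,
\[
\gon(X)\geq\gon(X_G)/\deg\pi\geq\tfrac{21}{200}(g-1)>31.
\]
The Clifford index is at least $\gon(X)-3$ by \cite{cm}. So the canonical ideal is generated by quadrics, and Lemma \ref{subspace} applies. Identify $H^0(X,\Omega)$ with $\Q^g$ by a basis of small forms, and $H^0(X,\Omega^2)$ with $\Q^{3g-3}$ by independent functionals from \eqref{functionals}. Multiplication then satisfies the hypotheses of Proposition \ref{compress} with $H=N^{O(1)}$, and its kernel is the space of quadrics through $X$.
\end{proof}

\begin{remark}
As the bound is effective, such a model can be found by enumerating bases and testing finitely many equations on $q$-expansions for each.
\end{remark}

\section{Algorithms}\label{sec5}
\subsection{Equations from a multiplication table}
The following classical description of a curve involves no kernel computation. This is why we can find small equations of this shape quickly.

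\begin{lemma}\label{minors}
Let $X$ be a curve of genus $g$ over any field, and let $\LL$ be a line bundle of degree at least $2g+2$. Let $f_1,\ldots,f_r$ be a basis of $H^0(\LL)$, and let $\lambda_1,\ldots,\lambda_n$ be a basis of $H^0(\LL^2)^*$, with dual basis $y_1,\ldots,y_n$. Then the ideal of the embedding $X\subset\mathbb P^{n-1}$ given by the $y_i$ is generated by the $2\times2$ minors of
\begin{equation}\label{matrix}
\Bigl(\sum_{i=1}^n\lambda_i(f_af_b)\,y_i\Bigr)_{1\leq a,b\leq r}.
\end{equation}
\end{lemma}
\begin{proof}
Put $V=H^0(\LL)$. By Mumford \cite{mumford} and Saint-Donat \cite{saintdonat}, we have $\bigoplus_dH^0(\LL^d)=\Sym V/(I_2)$ for a subspace $I_2\subset\Sym^2V$. The even part of $\Sym V$ is the polynomial ring on $\Sym^2V$ modulo the $2\times2$ minors of the generic symmetric matrix. The even part of $(I_2)$ is generated by $I_2$, which is now a space of linear forms. Dividing by it replaces $\Sym^2V$ by $H^0(\LL^2)$, and the generic matrix by \eqref{matrix}.
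\end{proof}

\subsection{Computing the model}
If $v_1,\ldots,v_r$ are independent vectors in a lattice of rank $r$, the Hermite normal form gives a basis of the lattice consisting of vectors $\sum_lc_{il}v_l$ with rational $0\leq c_{il}\leq1$. We call it the \emph{Hermite basis} relative to the $v_l$. Saturations and Hermite bases can be computed in polynomial time \cite{kb}.

\begin{algorithm}[For computing a small model of $X_G/\A$]\label{alg}
\emph{Input}: The level $N$, and generators for groups $G$ and $\A$ as in Theorem \ref{thmA}.

\emph{Steps}:
\begin{itemize}
\item[(1)] List the elements of $G$ and of $\A$. Apply $6N\sum_{\alpha\in\A}\alpha^*$ to the forms of weight $2$ from Lemma \ref{eis}. The dimension of the $K$-span of the results is $g$.
\item[(2)] Compute, up to $q^{6N^4}$, the forms of Proposition \ref{trace}(b) if $g\geq2$, and those of Proposition \ref{lowgenus} if $g\leq1$. Select a maximal $K$-independent subset $f_1,\ldots,f_r$.
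\item[(3)] If $K=\Q$, replace the $f_a$ by the Hermite basis of the lattice of all forms in their $\Q$-span that have coefficients in $\Z[\zeta]$.
\item[(4)] Among the functionals \eqref{functionals}, select a basis $\lambda_1,\ldots,\lambda_n$ of the dual of the $K$-span of the products $f_af_b$.
\item[(5)] If $K=\Q$, replace the $\lambda_i$ by the Hermite basis of the lattice of all functionals that are integral on every $f_af_b$.
\end{itemize}
\emph{Output}: The matrix \eqref{matrix}.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thmA}]
For the quotient map we have $\Pi=\sum_{\alpha}\alpha^*$. So the $f_a$ form a basis of $H^0(X,\LL)$, where $\LL=\Omega^3$ if $g\geq2$ and $\LL$ is as in Proposition \ref{lowgenus} otherwise. In both cases $2g+2\leq\deg\LL=O(g+1)$, and Lemma \ref{minors} gives (a). The $f_a$ are small after Step (2), and remain so after Step (3). The numbers $\lambda_i(f_af_b)$ therefore satisfy (b) after Step (4), and Step (5) multiplies the bound by at most $n$.

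We turn to the running time. If $g(X_G)\geq2$, then $|\A|\leq84(g(X_G)-1)$. If $\A$ is modular, then $|\A|\leq d_G$, because a Fuchsian group with a cusp has covolume at least $\pi/3$. So $\A$ has $N^{O(1)}$ elements, each a word of length at most $|\A|$ in the generators, and they can be listed in polynomial time. Equality is tested modulo $\Q^\times\Gamma_G$ in the modular case, and otherwise through the faithful action on $H^0(X_G,\Omega)$. The action on forms is given by \eqref{slash} or by the input matrices, and needs $N^{O(1)}$ coefficients from Lemma \ref{eis}. The remaining steps are exact linear algebra on data of polynomial size.

It remains to prove (c). Let $p\nmid N$. The curves $X(N)$ over $\Q(\zeta)$ and $X_G$ over $\Q$ have good reduction at all primes above $p$ \cite{dr}. A curve of positive genus covered by a curve with good reduction has good reduction, and the cover extends to a finite map of smooth models \cite[\S4]{ll}. Let $\mathcal X/\Z_p$ be the smooth model of $X$.

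Geometrically, both maps in $X(N)\to X_G\to X$ are quotients by finite groups. All genera are at least $2$, so these groups act faithfully on the special fibres \cite[Theorem 1.11]{dm}. Comparing degrees shows that the maps of special fibres are separable. Moreover, $q$ is a parameter along the cusp $\infty$ of the smooth model of $X(N)$ \cite{dr}. Hence a section of $\Omega^3$ on $\mathcal X$ that is non-zero modulo $p$ has a $q$-expansion that is integral and non-zero modulo every prime above $p$. By Step (3), the $f_a$ therefore form a $\Z_p$-basis of $H^0(\mathcal X,\Omega^3)$.

The products $f_af_b$ generate $H^0(\mathcal X,\Omega^6)$, since they do so on the special fibre. By Step (5), the $y_i$ form a basis of this module. Thus $\mathcal X$ is a closed subscheme of the $\Z_p$-scheme defined by the minors. By Lemma \ref{minors}, the two schemes have the same generic fibre and the same special fibre. As $\mathcal X$ is flat, Nakayama's lemma shows that they are equal.
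\end{proof}

\section{Examples}\label{sec6}
We show that $N^{O(1)}$ cannot be replaced by $N^{o(1)}$ in either theorem, even when $\A$ is trivial. Consider the double cover $X(\mathrm b5,\mathrm e7)\to X(\mathrm b5,\mathrm{ns}7)$ studied in \cite[Section 5]{box}. The two curves have genera $15$ and $6$. Their groups $G_0\subset G_1\subset\GL_2(\Z/35\Z)$ both contain $-I$ and have surjective determinant.

Let $\chi:G_1\to\{\pm1\}$ be the character with kernel $G_0$. For a prime $\ell\equiv1\pmod4$ with $\ell>5$, put $N=35\ell$ and
\[
G(\ell)=\Bigl\{\gamma\in\GL_2(\Z/N\Z):\ (\gamma\bmod35)\in G_1,\ \ \chi(\gamma\bmod 35)=\Bigl(\frac{\det\gamma}{\ell}\Bigr)\Bigr\}.
\]
This group has surjective determinant. If $\Q(X_{G_0})=\Q(X_{G_1})(w)$ with $w^2\in\Q(X_{G_1})$, then $\Q(X_{G(\ell)})=\Q(X_{G_1})(w\sqrt\ell)$. So $X_{G(\ell)}$ is a quadratic twist of $X_{G_0}$, and has genus $15$.

\begin{proposition}
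For every $r$ there is a $c>0$ with the following property. For all $\ell$ as above, outside a set of primes of density zero, $X_{G(\ell)}$ has no projective model defined by forms of degree at most $4$ in at most $r$ variables with integer coefficients of absolute value at most $N^c$.
\end{proposition}
\begin{proof}
The Prym variety of $X_{G_0}\to X_{G_1}$ has dimension $9$ and good reduction outside $35$. Up to isogeny, the Jacobian of $X_{G(\ell)}$ is the product of the Jacobian of $X_{G_1}$ and the twist of this Prym variety by $\Q(\sqrt\ell)$. So it has bad reduction at $\ell$ and good reduction outside $35\ell$, and the curves $X_{G(\ell)}$ are pairwise non-isomorphic over $\Q$.

There are $\gg x/\log x$ of these curves with $\ell\leq x$. A model of the given shape is defined by $O_r(1)$ linearly independent forms, so at most $(2B+1)^{O_r(1)}$ such models have coefficients bounded by $B$. Take $B=(35x)^c$ with $c$ small in terms of $r$.
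\end{proof}

\begin{remark}
This lower bound comes from twists of a fixed curve. For a family such as $X_0(N)$, whose genus grows with the level, the computations in \cite{galbraith,mercuri} suggest far smaller coefficients than Theorem \ref{thmB} guarantees. We do not prove such a bound.
\end{remark}

\end{document}
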